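\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Id}{\mathbf I}
\newcommand{\ch}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Wavelets for periodic translations\\ and the undecidability of their existence}
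\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang asked which sets of dilations and translations admit an orthonormal wavelet. We show that this problem is undecidable, already for dyadic dilations of the real line: no algorithm can tell from a periodic set $\Lambda\subset\Z$ whether $\{2^{j/2}\psi(2^j\cdot-\lambda)\}_{j\in\Z,\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\R)$ for some $\psi$. The proof rests on an exact criterion. It holds for every integer matrix $A$ with $|\det A|>1$, expanding or not, and every translation set $F+N\Z^n\subset\Z^n$ with $N$ coprime to $\det A$. A wavelet exists if and only if the sets $A^jF+s$ tile the finite group $(\Z/N\Z)^n$, with projections on a Hilbert space allowed in place of the weights $0$ and $1$. In particular, the set $\{0,1,3\}+9\Z$ admits a dyadic wavelet but no wavelet set.
\end{abstract}

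\section{Introduction}

An orthonormal wavelet for an invertible $n\times n$ matrix $A$ and a set $\Lambda\subset\R^n$ is a function $\psi$ such that
\[
\{|\det A|^{j/2}\psi(A^j\cdot-\lambda)\}_{j\in\Z,\ \lambda\in\Lambda}
\]
is an orthonormal basis of $L^2(\R^n)$. If $\hat\psi$ is a multiple of the indicator function of a set $W$, then $W$ is called a wavelet set. The first question about such bases is when they exist. Wang \cite{Wa}, who also allowed general sets of dilations, posed the problem of characterizing the dilations and translations that admit a wavelet; see also \cite[Question~1]{OS}. \'Olafsson and Speegle \cite[Question~3]{OS} asked whether a wavelet set must exist whenever a wavelet does.

Most of what is known concerns lattices $\Lambda$ and wavelet sets. Dai, Larson, and Speegle \cite{DLS} constructed wavelet sets for all expanding matrices. Speegle \cite{Sp} found that the answer for non-expanding matrices depends on the lattice, and Ionascu and Wang \cite{IW} settled the planar case. Bownik and Lemvig \cite{BL} tied the problem to the number of lattice points in dilated balls, and obtained wavelet sets for almost every lattice when $|\det A|\ne1$. Bownik and Speegle \cite{BS} then characterized the pairs $(A,\Lambda)$ that have a wavelet set, in terms of these numbers. Recently, van Velthoven and Voigtlaender \cite{VV} found non-expanding matrices in the plane with a wavelet but no wavelet set.

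Much less is known when $\Lambda$ is not a lattice. There are special aperiodic constructions, such as that of Gazeau and Patera \cite{GP}. The general results assume that $\Lambda$ is a \emph{spectrum}, that is, the exponentials with frequencies in $\Lambda$ form an orthogonal basis of $L^2(W)$ for some set $W$. Gabardo and Nashed \cite{GN} developed multiresolution analyses for certain periodic spectra. Wang \cite{Wa} and \'Olafsson and Speegle \cite{OS} constructed wavelet sets for expanding dilations and a large class of spectra contained in a lattice.

In this paper we solve the existence problem for integer dilations and periodic sets of integer translations whose period is coprime to the determinant. We then use the solution to show that Wang's problem has no effective answer. The notion that governs existence is the following. We write $\Z_N=\Z/N\Z$, and all projections on Hilbert spaces are orthogonal.

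\begin{definition}\label{def:qt}
A \emph{quantum tiling} of a finite set $X$ by a finite family of subsets $(C_\alpha)$ is a family of projections $(q_\alpha)$ on a non-zero complex Hilbert space such that
\begin{equation}\label{eq:qt}
\sum_{\alpha:\ x\in C_\alpha}q_\alpha=\Id\qquad\text{for all }x\in X.
\end{equation}
Let $A$ be an integer matrix that is invertible modulo $N$. A set $F\subset\Z_N^n$ is a \emph{quantum tile for $A$} if $\Z_N^n$ has a quantum tiling by the sets $A^jF+s$, where $j\in\Z$ and $s\in\Z_N^n$.
\end{definition}

On a one-dimensional Hilbert space each $q_\alpha$ is $0$ or $1$, and \eqref{eq:qt} describes a partition of $X$. General systems of the form \eqref{eq:qt} come from the study of quantum contextuality, where their solutions are called quantum representations of hypergraphs \cite{AFLS,Fr}.

Our first main result, Theorem~\ref{thm:main}, applies to any integer matrix $A$ with $|\det A|>1$ and any $N$ coprime to $\det A$. It says that \emph{$(A,F+N\Z^n)$ admits an orthonormal wavelet if and only if $F$ is a quantum tile for $A$}. Allowing finitely many generators does not change the answer. One consequence is that the dyadic dilation and the set $\{0,1,3\}+9\Z$ admit a wavelet, although this set is not a spectrum. So the question of \'Olafsson and Speegle has a negative answer even for the dyadic dilation on the line.

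Our second main result, Theorem~\ref{thm:undec}, says that \emph{for each such matrix $A$, no algorithm can decide from $N$ and $F$ whether $(A,F+N\Z^n)$ admits an orthonormal wavelet}. This includes the case $n=1$, $A=2$. The cause differs from that in the undecidability of translational tilings proved by Greenfeld and Tao \cite{GT2}. Our tilings take place in a finite group, and the only unbounded quantity is the dimension of the Hilbert space. The undecidability comes from a theorem of Slofstra \cite{Sl}, in the form given by Fritz \cite{Fr}. This is the only deep result that we use without proof.

\section{Quantum tiles}\label{sec:tiles}

This section gives examples of quantum tiles and puts quantum tilings into the form needed to construct wavelets. Throughout the paper, $A$ is an $n\times n$ integer matrix with $|\det A|>1$, $B=A^T$, and $N$ is a positive integer coprime to $\det A$. We put $G=\Z_N^n$ and fix $m\ge1$ such that $A^m$ is the identity on $G$. Thus $A^j$ acts on $G$ for $j\in\Z$ and for $j\in\Z_m$. For $F\subset G$, we write $F+N\Z^n$ for the preimage of $F$ in $\Z^n$. Finally, $\ee(x)=e^{2\pi ix}$.

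\begin{remark}\label{rem:basic}
Projections whose sum is $\Id$ are mutually orthogonal, so all their partial sums are projections. We use this fact often. It shows, for instance, that repeating sets in the family $(C_\alpha)$ does not affect the existence of a quantum tiling. We may also assume that the Hilbert space is separable and infinite-dimensional. To arrange this, restrict to the invariant subspace generated by one non-zero vector, and take countably many copies of it.
\end{remark}

Attach a projection $q(j,s)$ to the set $A^{-j}(F-s)$, and write \eqref{eq:qt} at the point $-x$. We see that $F$ is a quantum tile for $A$ if and only if there are projections $q(j,s)$, $j\in\Z_m$, $s\in G$, on a non-zero Hilbert space such that
\begin{equation}\label{eq:star}
\sum_{j\in\Z_m}\sum_{t\in F}q(j,t+A^jx)=\Id\qquad\text{for all }x\in G.
\end{equation}

\begin{example}\label{ex}
\begin{enumerate}[(a)]
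\item A set that tiles $G$ by translations is a quantum tile.
\item A non-empty set $F$ is \emph{spectral} if, for some $K\subset G$, the vectors $u_t=(\ee(\ip tk/N))_{k\in K}$, $t\in F$, form an orthogonal basis of $\ell^2(K)$. The same is then true of $(u_{t+x})_{t\in F}$ for every $x\in G$. Let $q(0,s)$ be the projection onto the span of $u_s$, and let $q(j,s)=0$ for $j\ne0$. Then \eqref{eq:star} holds, so spectral sets are quantum tiles.
\item The set $F=\{0,1,3\}\subset\Z_9$ is a quantum tile for $A=2$, because $\Z_9$ is the disjoint union of
\[
F=\{0,1,3\},\qquad F+5=\{5,6,8\},\qquad 2^4F+4=\{2,4,7\}.
\]
\item The set $\{0,1\}\subset\Z_3$ is not a quantum tile for $A=2$. Indeed, the three equations \eqref{eq:qt} force the operator attached to each two-point set to be $\Id/2$.
\end{enumerate}
\end{example}

The next lemma turns a quantum tiling into an orthonormal basis. The triangular form (ii) is what will allow us to handle infinite-dimensional tilings.

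\begin{lemma}\label{lem:basis}
Let $F$ be a quantum tile for $A$. Then there are a Hilbert space $\HH$ with an orthonormal basis $(e_l)_{l\ge0}$, a unitary representation $U$ of $G$ on $\HH$, a set $\II\subset\Z_m\times\{0,1,2,\dots\}$, and unit vectors $v_{j,i}\in\HH$, $(j,i)\in\II$, such that:
\begin{enumerate}[(i)]
\item $U_se_l=\ee(-\ip s{\kappa_l}/N)\,e_l$ for some $\kappa_l\in G$, where $\kappa_0=0$;
\item $\ip{v_{j,i}}{e_l}=0$ for $l<i$;
\item the vectors $U_{A^{-j}t}v_{j,i}$, where $(j,i)\in\II$ and $t\in F$, form an orthonormal basis of $\HH$;
\item $(j_0,0)\in\II$ for some $j_0\in\{0,\dots,m-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a solution of \eqref{eq:star} on a separable infinite-dimensional space $\HH_0$. On $\HH=\ell^2(G;\HH_0)$ define
\[
(U_sv)(x)=v(x+s),\qquad (q_jv)(x)=q(j,A^jx)v(x).
\]
Then \eqref{eq:star} becomes
\begin{equation}\label{eq:cov}
\sum_{j\in\Z_m}\sum_{t\in F}U_{A^{-j}t}\,q_j\,U_{A^{-j}t}^*=\Id.
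\end{equation}
Since $G$ is finite and abelian, $\HH$ has an orthonormal basis of joint eigenvectors of $U$. Choosing $e_0$ to be a constant function on $G$ gives (i).

Let $M_{j,i}$ be the space of vectors in the range of $q_j$ that are orthogonal to $e_0,\dots,e_{i-1}$. These spaces decrease to $\{0\}$ as $i\to\infty$, and $M_{j,i}\ominus M_{j,i+1}$ has dimension at most one. Let $\II$ be the set of pairs for which the dimension is one, and let $v_{j,i}$ be a unit vector in $M_{j,i}\ominus M_{j,i+1}$. Then (ii) holds. For fixed $j$, the vectors $v_{j,i}$ form an orthonormal basis of the range of $q_j$, so (iii) follows from \eqref{eq:cov}. If (iv) failed, then $e_0$ would be orthogonal to all the vectors in (iii), which is impossible.
\end{proof}

\section{The existence of wavelets}\label{sec:existence}

In this section we prove the existence criterion. We use the operators $Df(x)=|\det A|^{1/2}f(Ax)$ and $T_yf(x)=f(x-y)$, and the Fourier transform $\hat f(\xi)=\int f(x)\ee(-\ip x\xi)\,dx$. For $\Psi\subset L^2(\R^n)$ we put
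\[
\mathcal A(\Psi,A,\Lambda)=\{D^jT_\lambda\psi\}_{j\in\Z,\ \lambda\in\Lambda,\ \psi\in\Psi}.
\]

\begin{theorem}\label{thm:main}
Let $A$ be an $n\times n$ integer matrix with $|\det A|>1$, let $N$ be coprime to $\det A$, and let $\Lambda=F+N\Z^n$, where $F\subset\Z_N^n$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(A,\Lambda)$ admits an orthonormal wavelet;
\item $\mathcal A(\Psi,A,\Lambda)$ is an orthonormal basis of $L^2(\R^n)$ for some finite set $\Psi$;
\item $F$ is a quantum tile for $A$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial. The other two use the following standard facts. First, if $\Gamma=M\Z^n$ and $\Gamma^*=M^{-1}\Z^n$, then Parseval's identity for Fourier series gives, for $f,g\in L^2(\R^n)$,
\begin{equation}\label{eq:bracket}
\sum_{\gamma\in\Gamma}|\ip f{D^jT_\gamma g}|^2
=\frac{|\det A|^j}{M^n}\int_{\R^n/\Gamma^*}\Big|\sum_{k\in\Gamma^*}\hat f(B^j(\eta+k))\,\overline{\hat g(\eta+k)}\Big|^2d\eta .
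\end{equation}

Second, $B$ has an explicit multiplicative tiling set. Write $\R^n=V_+\oplus V_0$, where the $B$-invariant spaces $V_+\ne\{0\}$ and $V_0$ correspond to the eigenvalues of modulus $>1$ and $\le1$, respectively. Let $P$ be the linear map that is the identity on $V_+$ and vanishes on $V_0$. Choose a norm on $V_+$ and a constant $c>1$ such that $\|B\xi\|\ge c\|\xi\|$ on $V_+$. Put
\[
\Omega_+=\{\xi\in V_+:\|B^{-1}\xi\|<1\le\|\xi\|\},\qquad \Omega=\Omega_++V_0 .
\]
Then $\Omega_+$ is bounded, and the sets $B^j\Omega$, $j\in\Z$, partition $\R^n\setminus V_0$.

\subsection{From wavelets to quantum tilings}

We shall translate a wavelet basis by highly divisible vectors and pass to a limit. A similar device appears in the oversampling theorem of Chui and Shi \cite{CS}. To keep completeness in the limit, we need a bound on the coarse scales that is uniform under translations. We derive it from the lattice counting estimate, as in \cite[Section~3]{BL}. For an integer matrix this estimate needs no assumption of expansion.

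Let $\mathcal D$ be the space of functions $f$ such that $\hat f$ is bounded and vanishes outside a bounded set contained in finitely many of the sets $B^j\Omega$. It is dense in $L^2(\R^n)$.

\begin{lemma}\label{lem:tail}
If $\psi\in L^2(\R^n)$ and $f\in\mathcal D$, then
\[
\lim_{L\to\infty}\ \sup_{z\in\R^n}\ \sum_{j<-L}\sum_{\lambda\in\Z^n}|\ip{T_zf}{D^jT_\lambda\psi}|^2=0.
\]
\end{lemma}

\begin{proof}
Let $K=\{\hat f\ne0\}$. There is a constant $C$ such that every coset of $\Z^n$ has at most $C$ points in $K$. For $j\le0$, the lattice $B^j\Z^n$ is a union of $|\det A|^{-j}$ cosets of $\Z^n$. Hence
\[
\#\{k\in\Z^n:B^j(\eta+k)\in K\}\le C|\det A|^{-j}\qquad\text{for all }\eta\in\R^n.
\]
By \eqref{eq:bracket} with $M=1$ and the Cauchy--Schwarz inequality,
\[
\sum_{\lambda\in\Z^n}|\ip{T_zf}{D^jT_\lambda\psi}|^2\le C\|\hat f\|_\infty^2\int_{B^{-j}K}|\hat\psi(\eta)|^2\,d\eta .
\]
The right-hand side does not depend on $z$. It is summable in $j$ because the sets $B^{-j}K$ have bounded overlap.
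\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}]
We claim that, for every $x\in G$, the system
\[
\mathcal A_x=\{D^jT_\lambda\psi:\ j\in\Z,\ \lambda\in(F+A^jx)+N\Z^n,\ \psi\in\Psi\}
\]
is an orthonormal basis. For $x=0$ this is the hypothesis.

Let $L\ge0$. Since $A$ is invertible modulo $N$, there is $z\in A^L\Z^n$ with $z\equiv x\pmod N$. We have $T_zD^jT_\lambda=D^jT_{\lambda+A^jz}$. For $j\ge-L$, the vector $A^jz$ lies in $\Z^n$ and has residue $A^jx$. Therefore $\mathcal A_x$ and the orthonormal basis $T_z\mathcal A_0$ have the same elements at all scales $j\ge-L$. As $L$ is arbitrary, $\mathcal A_x$ is orthonormal. Moreover, for $f\in\mathcal D$,
\[
\sum_{g\in\mathcal A_x}|\ip fg|^2\ge\|f\|^2-\sum_{\psi\in\Psi}\sum_{j<-L}\sum_{\lambda\in\Lambda}|\ip{T_{-z}f}{D^jT_\lambda\psi}|^2 .
\]
By Lemma~\ref{lem:tail}, the last term tends to $0$ as $L\to\infty$. So the closed span of $\mathcal A_x$ contains $\mathcal D$, which proves the claim.

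Let $q(j,s)$ be the projection of $L^2(\R^n)$ onto the closed span of the functions $D^rT_\lambda\psi$ with $r\equiv j\pmod m$, $\lambda\equiv s\pmod N$, and $\psi\in\Psi$. Grouping the elements of the basis $\mathcal A_x$ by these residues gives \eqref{eq:star}.
\end{proof}

\subsection{From quantum tilings to wavelets}

Fix the data given by Lemma~\ref{lem:basis}, and put $\Gamma=N\Z^n$ and $\Gamma^*=N^{-1}\Z^n$. We shall place copies of $\HH$ in the frequency domain, with $e_l$ located at a point $\xi+k_l$. Each vector $v_\nu$, $\nu\in\II$, will enter the wavelet at its own scale $J_\nu$.

\begin{definition}
A \emph{block} consists of a Borel set $E\subset\R^n$, called its domain, vectors $k_l\in\Gamma^*$ for $l\ge0$, and integers $J_{j,i}\ge0$ for $(j,i)\in\II$, such that
\begin{equation}\label{eq:block}
Nk_l\equiv\kappa_l\ (\mathrm{mod}\ N),\qquad J_{j,i}\equiv j\ (\mathrm{mod}\ m),\qquad B^{-J_{j,i}}k_l\in\Gamma^*\ \text{ for }l\ge i.
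\end{equation}
\end{definition}

The next lemma takes the place of a wavelet set. Its proof uses the method of small deletions from \cite{Sp,BS}. The new difficulty is that each point of a domain occupies infinitely many dilation orbits and infinitely many translation orbits.

\begin{lemma}\label{lem:blocks}
There is a countable family of blocks $(E^b,(k^b_l),(J^b_\nu))$ such that each of the following families is a partition of $\R^n$ up to null sets:
\begin{align}
&B^r(E^b+k_l^b), &&\text{indexed by $b$, $l\ge0$, and $r\in\Z$};\label{eq:part1}\\
&B^{-J^b_\nu}E^b+k, &&\text{indexed by $b$, $\nu\in\II$, and $k\in\Gamma^*$}.\label{eq:part2}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of $\Omega$ and the torus $\R^n/\Gamma^*$. We define a finite measure $\mu$ on $X$. On the torus it is Lebesgue measure. On $\Omega$ it is the product of Lebesgue measure on $\Omega_+$ and a Gaussian probability measure on $V_0$. For $\xi\notin V_0$, let $d(\xi)$ be the point of $\Omega$ in the $B$-orbit of $\xi$. To the parameters $k_l$ and $J_\nu$ of a block we attach the maps
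\[
\xi\mapsto d(\xi+k_l),\qquad \xi\mapsto B^{-J_\nu}\xi+\Gamma^*
\]
from its domain to $X$. Images and preimages of null sets under these maps are null. It suffices to find blocks for which all these maps are injective, have pairwise disjoint images, and cover almost all of $X$.

\emph{Step 1: maps with small images.} Call a Borel set $E$ \emph{small} if its Euclidean diameter is less than $1/N$. Let $E$ be small.

For $J\ge0$, the map $\xi\mapsto B^{-J}\xi+\Gamma^*$ is injective on $E$, because $B^J\Gamma^*\subset\Gamma^*$. Its image has measure $|\det A|^{-J}|E|$, which tends to $0$ as $J\to\infty$.

If $\|Pk\|$ is large, then $P(E+k)$ lies in an annulus $\{R\le\|\xi\|<cR\}$. Hence $\xi\mapsto d(\xi+k)$ is injective on $E$. Moreover, $P(E+k)$ meets $B^r\Omega_+$ only for $r\ge r_0$, where $r_0\to\infty$ as $\|Pk\|\to\infty$. It follows that
\[
\mu(d(E+k))\le|\det(B|_{V_+})|^{-r_0}\,|P(\overline E)|\to0\qquad\text{as }\|Pk\|\to\infty.
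\]

\emph{Step 2: the order of the parameters.} We \emph{open} a block by specifying a small domain and one parameter, either $k_0=0$ or $J_{j_0,0}=j_0$. The other parameters will be chosen one at a time, in the order
\[
(J_{j,0})_j,\ k_0,\ (J_{j,1})_j,\ k_1,\ (J_{j,2})_j,\ k_2,\ \dots
\]
The initial choice $k_0=0$ satisfies \eqref{eq:block} whatever the $J_{j,0}$ are, since $\kappa_0=0$. So when $J_{j,i}$ is chosen, it may be any non-negative integer congruent to $j$. When $k_l$ is chosen, let $J$ be the largest of the $J_{j,i}$ with $i\le l$. Then \eqref{eq:block} holds for every
\[
k_l=N^{-1}B^Jy,\qquad\text{where }y\in\Z^n,\quad y\equiv B^{-J}\kappa_l\pmod N.
\]
These vectors form a coset of a full rank lattice, so $\|Pk_l\|$ can be arbitrarily large. By Step~1, every parameter after the initial one can be chosen so that its map is injective and has an image of arbitrarily small measure.

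\emph{Step 3: the construction.} Partition $X$ into countably many Borel cells. Each cell is either a small subset of $\Omega$ or the image of a small set under $\xi\mapsto B^{-j_0}\xi+\Gamma^*$. At each stage of the construction there are finitely many open blocks. Each has a current domain and finitely many chosen maps, and the images of the current domains under the chosen maps are pairwise disjoint. A point in one of these images is called \emph{covered}. We start with no blocks, and at stage $\tau=1,2,\dots$ we perform one of two operations.

\begin{enumerate}[(a)]
\item \emph{Filling a cell.} Open a new block whose initial map is a bijection from its domain onto the uncovered part of the cell. Put $L_\tau=\emptyset$.
\item \emph{Extending a block.} Choose the next parameter of an open block, and let $\Delta$ be the image of its current domain under the new map. From the domain of every open block, delete the points that are sent into $\Delta$ by a previously chosen map. The images are then disjoint again. Let $L_\tau$ be the union of the images of the deleted points under the previously chosen maps.
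\end{enumerate}

In (b), the set $L_\tau$ is a finite union of sets $\theta'(\theta^{-1}(\Delta))$, where $\theta$ and $\theta'$ are previously chosen maps of the same block. As a function of $\Delta$, the quantity $\mu(\theta'(\theta^{-1}(\Delta)))$ is a finite measure that is absolutely continuous with respect to $\mu$. By Step~2, we can therefore choose the new parameter so that its map is injective and $\mu(L_\tau)<2^{-\tau}$.

Schedule the operations so that every cell is filled infinitely often and every block is extended infinitely often. Let $E^b$ be the intersection of the successive domains of the block $b$. On these domains all the maps are injective and have disjoint images.

By the Borel--Cantelli lemma, almost every $x\in X$ belongs to only finitely many sets $L_\tau$. The cell of such a point $x$ is filled at some stage after the last of these. At the end of that stage $x$ is covered, say $x=\theta(\xi)$. The point $\xi$ is never deleted, since otherwise $x$ would belong to a later set $L_\tau$. Thus the final images cover almost all of $X$.
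\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:main}]
Take the blocks from Lemma~\ref{lem:blocks} and discard those with null domain. By \eqref{eq:part1}, the vectors $k_l^b$ of each remaining block are distinct. By \eqref{eq:part2}, almost every coset of $\Gamma^*$ has the form $B^{-J}\xi+\Gamma^*$, with $J=J^b_\nu$, for unique $b$, $\nu=(j,i)$, and $\xi\in E^b$. By \eqref{eq:block}, this coset contains the points $B^{-J}(\xi+k_l^b)$ for $l\ge i$. Define
\begin{equation}\label{eq:psi}
\hat\psi\big(B^{-J}(\xi+k^b_l)\big)=N^{n/2}\ip{v_\nu}{e_l}\qquad\text{for }l\ge i,
\end{equation}
and let $\hat\psi$ vanish on the rest of the coset. Then $\hat\psi$ is measurable and $\sum_{k\in\Gamma^*}|\hat\psi(\eta+k)|^2=N^n$ almost everywhere. Hence $\|\psi\|=1$.

Regard $F$ as a set of representatives in $\Z^n$, and let $t\in F$. For $l\ge i$, the integer vector $NB^{-J}k_l^b$ is congruent to $B^{-j}\kappa_l$ modulo $N$. So $\ee(-\ip t{B^{-J}k_l^b})$ is the eigenvalue of $U_{A^{-j}t}$ on $e_l$, and
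\begin{equation}\label{eq:Tpsi}
\widehat{T_t\psi}\big(B^{-J}(\xi+k^b_l)\big)=N^{n/2}\,\ee(-\ip t{B^{-J}\xi})\,\ip{U_{A^{-j}t}v_\nu}{e_l}\qquad\text{for }l\ge i.
\end{equation}
The coordinates of $U_{A^{-j}t}v_\nu$ with $l<i$ vanish by Lemma~\ref{lem:basis}(i),(ii).

Let $f\in L^2(\R^n)$. For $r\in\Z$ and $\xi\in E^b$, put
\[
h_{r,b}(\xi)=|\det A|^{r/2}\sum_{l\ge0}\hat f\big(B^r(\xi+k_l^b)\big)\,e_l .
\]
By \eqref{eq:part1}, this vector belongs to $\HH$ for almost every $\xi$, and
\[
\|f\|^2=\sum_{r,b}\int_{E^b}\|h_{r,b}(\xi)\|^2\,d\xi .
\]
Apply \eqref{eq:bracket} with $M=N$ and $g=T_t\psi$, using the union of the sets $B^{-J^b_\nu}E^b$ as a fundamental domain of $\Gamma^*$. Substituting $\eta=B^{-J^b_\nu}\xi$ and using \eqref{eq:Tpsi}, we obtain
\[
\sum_{\gamma\in\Gamma}|\ip f{D^rT_{t+\gamma}\psi}|^2
=\sum_b\sum_{\nu=(j,i)\in\II}\int_{E^b}\big|\ip{h_{r-J^b_\nu,b}(\xi)}{U_{A^{-j}t}v_\nu}\big|^2\,d\xi .
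\]
All terms are non-negative, and summing over $r\in\Z$ removes the shifts by $J_\nu^b$. Summing also over $t\in F$ and using Lemma~\ref{lem:basis}(iii) gives
\[
\sum_{r\in\Z}\sum_{\lambda\in\Lambda}|\ip f{D^rT_\lambda\psi}|^2=\sum_{r,b}\int_{E^b}\|h_{r,b}(\xi)\|^2\,d\xi=\|f\|^2 .
\]
Thus $\mathcal A(\{\psi\},A,\Lambda)$ is a Parseval frame of unit vectors, and so it is an orthonormal basis.
\end{proof}

\subsection{Wavelets without wavelet sets}

Theorem~\ref{thm:main} produces new wavelets even from ordinary tilings.

\begin{corollary}\label{cor:nine}
Let $\Lambda=\{0,1,3\}+9\Z$. There is $\psi\in L^2(\R)$ such that $\{2^{j/2}\psi(2^j\cdot-\lambda)\}_{j\in\Z,\lambda\in\Lambda}$ is an orthonormal basis. However, $\Lambda$ is not a spectrum, and $(2,\Lambda)$ has no wavelet set.
\end{corollary}

\begin{proof}
The wavelet exists by Example~\ref{ex}(c) and Theorem~\ref{thm:main}.

Suppose that $\Lambda$ is a spectrum of a set $W$ of finite positive measure. For $\xi\in[0,1/9)$, put $K_\xi=\{k\in\Z:\xi+k/9\in W\}$. Periodizing the orthogonality relations shows that, for almost every $\xi$, we have $\#K_\xi=9|W|$ and the three vectors $(\ee(tk/9))_{k\in K_\xi}$, $t=0,1,3$, are orthogonal. By completeness, they span $\ell^2(K_\xi)$ for almost every $\xi$. They are therefore the rows of a multiple of a $3\times3$ unitary matrix. Orthogonality of two columns gives $1+\omega+\omega^3=0$ for some $\omega$ with $|\omega|=1$. This forces both $\omega$ and $\omega^3$ to be primitive cube roots of unity, which is impossible.

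Finally, as observed by Wang \cite{Wa}, a wavelet set $W$ would have $\Lambda$ as a spectrum. Indeed, since $0\in\Lambda$, orthogonality makes the sets $2^jW$ essentially disjoint. So the Fourier transforms of the basis elements at scale $j=0$ would span $L^2(W)$.
\end{proof}

\section{Undecidability of the existence problem}\label{sec:undec}

We now show that the criterion in Theorem~\ref{thm:main} cannot be replaced by one that an algorithm can check.

\begin{theorem}\label{thm:undec}
Fix $n\ge1$ and an $n\times n$ integer matrix $A$ with $|\det A|>1$. There is no algorithm that, given $N$ coprime to $\det A$ and $F\subset\Z_N^n$, decides whether $(A,F+N\Z^n)$ admits an orthonormal wavelet.
\end{theorem}

A \emph{hypergraph} is a finite set $V$ together with a family $\mathcal E$ of subsets whose union is $V$. A \emph{quantum representation} of it is a family of projections $(p_v)_{v\in V}$ on a non-zero Hilbert space such that $\sum_{v\in e}p_v=\Id$ for every $e\in\mathcal E$. Fritz \cite[Section~3]{Fr} deduced the following result from the work of Slofstra \cite{Sl}.

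\begin{theorem}\label{thm:fritz}
No algorithm decides whether a given hypergraph has a quantum representation.
\end{theorem}

Discarding trivial cases, we assume that $V$ and all members of $\mathcal E$ are non-empty. We have to encode an arbitrary hypergraph by a single subset of a cyclic group. We pass first to triangles in a graph, then to four subsets of a cyclic group, and finally to one subset.

\subsection{Tilings by triangles}

The first step uses the construction by which Holyer \cite{Ho} proved that partitioning a graph into triangles is NP-complete; see Colbourn \cite{Co} for the tripartite case. We check that it works with projections. We regard a triangle as a set of three edges.

\begin{lemma}\label{lem:graph}
From a hypergraph $(V,\mathcal E)$ one can compute a finite graph $\GG$, with a proper coloring of its vertices by $1,2,3$, such that:
\begin{enumerate}[(i)]
\item the edge set of $\GG$ has a quantum tiling by the triangles of $\GG$ if and only if $(V,\mathcal E)$ has a quantum representation;
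\item there is no $4$-cycle among the neighbors of any vertex;
\item each of the three pairs of colors is joined by the same number of edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a large multiple of $3$. Join two points of $\Z_M^2$ if their difference is $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$, and color $(x,y)$ by $x+y$ modulo $3$. This graph triangulates a torus. Its triangles are the translates of the \emph{white} triangle with vertices $(0,0),(0,1),(1,1)$ and of the \emph{black} triangle with vertices $(0,0),(1,0),(1,1)$. Every edge lies in one triangle of each kind. A \emph{patch} consists of a white triangle and the three adjacent black triangles. Its boundary is a cycle of six edges, which we call a hexagon.

For each $v\in V$, take a copy $\GG_v$ of this graph. In it choose one patch for each $e\in\mathcal E$ that contains $v$. We require that these patches are translates of one fixed patch by vectors in $3\Z_M^2$, and that they are at distance at least $3$ from each other. Delete the three inner edges of each chosen patch. Then, for each $e\in\mathcal E$, identify by translation the hexagons that belong to $e$ in the graphs $\GG_v$, $v\in e$. This defines $\GG$. Property (iii) holds because the torus, each deleted triangle, and each hexagon have equally many edges for the three pairs of colors.

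The vertices of the hexagons induce a disjoint union of $6$-cycles in $\GG$. Hence every triangle of $\GG$ has a vertex off the hexagons, and it is a surviving triangle of exactly one $\GG_v$. The neighbors of a vertex off the hexagons induce a $6$-cycle. The neighbors of a vertex on the hexagon of $e$ induce a union of paths, one for each $v\in e$. These paths join its two neighbors on the hexagon, are otherwise disjoint, and have length $3$ or $5$. This proves (ii).

An edge off the hexagons lies in exactly two triangles of $\GG$, one white and one black, both from the same $\GG_v$. The surviving triangles of $\GG_v$ form a connected surface, namely a torus with disjoint discs removed. So the equations \eqref{eq:qt} for these edges say exactly that all white triangles of $\GG_v$ carry the same projection $p_v$, and all black ones carry $\Id-p_v$. An edge on the hexagon of $e$ lies in one triangle of each $\GG_v$ with $v\in e$, and that triangle is white. Its equation is $\sum_{v\in e}p_v=\Id$. This proves (i).
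\end{proof}

\subsection{Four tiles in a cyclic group}

We first replace the matrix $A$ by a scalar. Let $f$ be a monic irreducible factor of the characteristic polynomial of $A$ with $|f(0)|>1$. Let $\PP$ be the set of odd primes that divide some value of $f$ on $\Z$, but divide neither $\det A$ nor the discriminant of $f$. This set is infinite and decidable. For $p\in\PP$, Hensel's lemma lifts the least root of $f$ modulo $p$ to a $p$-adic root $a_p$, which can be computed to any precision. The number $a_p$ is a $p$-adic unit. It is not a root of unity, since $f$ is not cyclotomic.

Whenever all prime factors of a modulus lie in $\PP$, the numbers $a_p$ determine an invertible residue, which we denote by $a$. If $n=1$, then $\PP$ consists of the odd primes not dividing $A$, and $a$ is simply $A$.

Let $\GG$ be the graph from Lemma~\ref{lem:graph}, and let $k$ be the number of edges joining each pair of colors. By adding disjoint triangles, we may assume that $k\in\PP$. Choose distinct primes $p_1,p_2,p_3\in\PP\setminus\{k\}$, and identify the vertices of color $i$ with a set $X_i\subset\Z_{p_i}$ such that
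\begin{equation}\label{eq:generic}
\#(X_i\cap\varphi(X_i))\le2\qquad\text{for every affine bijection $\varphi\ne\mathrm{id}$ of }\Z_{p_i}.
\end{equation}
This is possible whenever $p_i$ is large. Indeed, it suffices that the ratios $(x-y)/(x-z)$ are different for different ordered triples of distinct elements of $X_i$. These ratios are distinct rational functions of the elements of $X_i$. So we only have to avoid the zeros of a non-zero polynomial whose degree is bounded independently of $p_i$. Suitable $p_i$ and $X_i$ can thus be found by search.

Put $r=p_1p_2p_3$ and $Y=\Z_r=\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$. Let $H_i\subset Y$ be the $i$th factor. Let $R_i$ be the set of $y\in Y$ whose two coordinates other than the $i$th are the ends of an edge of $\GG$. Then $R_i$ is a union of $k$ cosets of $H_i$, and $R=R_1\cap R_2\cap R_3$ is the set of triangles of $\GG$. A quantum tiling of the edges by triangles is the same as a family of projections $w(y)$, $y\in Y$, with
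\begin{equation}\label{eq:lines}
\sum_{y'\in y+H_i}w(y')=\ch_{R_i}(y)\,\Id\qquad\text{for }y\in Y,\ i=1,2,3.
\end{equation}
Here the equations force $w(y)=0$ for $y\notin R$.

The tiling equations in a cyclic group are invariant under affine maps, so they cannot single out one copy of the sets $R_i$. The next lemma shows that different affine copies do not interfere with each other.

\begin{lemma}\label{lem:rigid}
Let $(\Phi_\varphi)$ be projections on a non-zero Hilbert space, indexed by the affine bijections $\varphi$ of $Y$, with sum $\Id$. Suppose that projections $w(y)$, $y\in Y$, satisfy
\begin{equation}\label{eq:frames}
\sum_{y'\in y+H_i}w(y')=\sum_\varphi\ch_{\varphi(R_i)}(y)\,\Phi_\varphi\qquad\text{for }y\in Y,\ i=1,2,3.
\end{equation}
Then \eqref{eq:lines} has a solution in projections on a non-zero Hilbert space.
\end{lemma}

\begin{proof}
By \eqref{eq:frames} and positivity, $w(y)\Phi_\varphi=0$ unless $y\in\varphi(R)$. Fix $\varphi\ne\varphi'$ and put $u(y)=\Phi_\varphi w(y)\Phi_{\varphi'}$. Then $u$ is supported in $\varphi(R)\cap\varphi'(R)$. By \eqref{eq:frames}, its sum over every coset of every $H_i$ is zero.

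The maps $\varphi$ and $\varphi'$ act on each factor of $Y$ separately, and we may assume that they differ on the first factor. By \eqref{eq:generic}, the first coordinate takes at most two values on the support of $u$. Suppose that $u(y_1,y_2,y_3)\ne0$. The zero sum along $H_2$ gives $y_2'\ne y_2$ with $u(y_1,y_2',y_3)\ne0$. The zero sums along $H_1$ show that the first coordinate takes a second value $y_1'$, and that $u$ is non-zero at $(y_1',y_2,y_3)$ and $(y_1',y_2',y_3)$. Applying $\varphi^{-1}$ to these four points gives four triangles with a common vertex whose opposite edges form a $4$-cycle. This contradicts Lemma~\ref{lem:graph}(ii).

Thus $u=0$, and every $w(y)$ commutes with every $\Phi_\varphi$. Choose $\varphi$ with $\Phi_\varphi\ne0$. Since $\varphi$ permutes the cosets of each $H_i$, the restrictions of $w(\varphi(y))$ to the range of $\Phi_\varphi$ solve \eqref{eq:lines}.
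\end{proof}

Next we embed $Y$ in a larger cyclic group. Let $L$ be the order of $a$ modulo $kr$. Let $\alpha_i$ be the $p_i$-adic valuation of $a_{p_i}^L-1$, so that $1\le\alpha_i<\infty$. Put
\[
\rho=p_1^{\alpha_1}p_2^{\alpha_2}p_3^{\alpha_3},\qquad G_0=\Z_k\times\Z_{\rho r}\cong\Z_{k\rho r}.
\]
From now on we identify $Y$ with the subgroup $\rho\Z_{\rho r}$ of $\Z_{\rho r}$, by means of $y\mapsto\rho y$. Since $r$ divides $\rho$, the product in $\Z_{\rho r}$ of any two elements of $Y$ is zero. In $G_0$ we have $a^L=(1,1+y_*)$, where $y_*$ generates $Y$, and hence $a^{Lj}=(1,1+jy_*)$. Consequently,
\begin{equation}\label{eq:shear}
\text{every $(1,1+y)$ with $y\in Y$ is a power of $a$, and $(1+y)y'=y'$ for all $y'\in Y$.}
\end{equation}

Let $\Aff$ be the finite group of maps $x\mapsto a^jx+s$ of $G_0$. For $g\in\Aff$, we write $\bar g$ for its action on the factor $\Z_{\rho r}$. Define four subsets of $G_0$ by
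\[
F_0=\{0\}\times Y,\qquad F_i=\big(\{0\}\times(Y\setminus R_i)\big)\cup\big(\Z_k\times(1+H_i)\big),\quad i=1,2,3.
\]
The union is disjoint because $1\notin Y$. A \emph{common tiling} is a family of projections $(q_g)_{g\in\Aff}$ that is a quantum tiling of $G_0$ by the sets $g(F_i)$, $g\in\Aff$, for each $i=0,1,2,3$.

\begin{lemma}\label{lem:four}
A common tiling exists if and only if \eqref{eq:lines} has a solution in projections on a non-zero Hilbert space.
\end{lemma}

\begin{proof}
Let $(q_g)$ be a common tiling. The sets $g(F_0)$ are cosets of $F_0$, so the projections $q_g$ with $g(F_0)=F_0$ have sum $\Id$. For each such $g$, the map $\bar g$ restricts to an affine bijection of $Y$. Put
\[
\Phi_\varphi=\sum_{g:\ g(F_0)=F_0,\ \bar g|_Y=\varphi}q_g,\qquad w(y)=\sum_{g:\ \bar g(1)=y}q_g\quad(y\in Y).
\]
The $\Phi_\varphi$ are projections with sum $\Id$. Every $g\in\Aff$ maps $\Z_k\times(1+H_i)$ onto $\Z_k\times(\bar g(1)+H_i)$. So for $y\in Y$ and $i=1,2,3$, the tiling equation for $F_i$ at the point $(0,y)$ reads
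\[
\sum_\varphi\big(1-\ch_{\varphi(R_i)}(y)\big)\Phi_\varphi+\sum_{y'\in y+H_i}w(y')=\Id .
\]
This is \eqref{eq:frames}. Each $w(y)$ is a projection by Remark~\ref{rem:basic}, so Lemma~\ref{lem:rigid} applies.

Conversely, let $w$ solve \eqref{eq:lines}. Label the $k$ cosets of $H_1$ in $R_1$ by the elements of $\Z_k$, and let $\ell(y)$ be the label of the coset containing $y\in R$. Then
\begin{equation}\label{eq:labels}
\sum_{y\in R:\ \ell(y)=z}w(y)=\Id\qquad\text{for all }z\in\Z_k.
\end{equation}
The set $S=\{0,\dots,\rho-1\}$ represents the cosets of $Y$ in $\Z_{\rho r}$. For $s\in S$, let $s^+\in S$ be congruent to $s+1$ modulo $\rho$. For $s\in S$ and $y\in R$, define
\[
g_{s,y}(z,x)=\big(z+\ell(y),\ s+(s^+-s+y)x\big).
\]
Since $s^+-s+y\in1+Y$, these maps belong to $\Aff$ by \eqref{eq:shear}. They are distinct, because $\bar g_{s,y}(0)=s$ and $\bar g_{s,y}(1)=s^++y$. Attach $w(y)$ to $g_{s,y}$, and attach $0$ to all other elements of $\Aff$. By \eqref{eq:shear}, for every $Y'\subset Y$,
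\[
g_{s,y}(\{0\}\times Y')=\{\ell(y)\}\times(s+Y'),\qquad
g_{s,y}(\Z_k\times(1+H_i))=\Z_k\times(s^++y+H_i).
\]
Write a point of $G_0$ as $(z,s_0+y_0)$, with $s_0\in S$ and $y_0\in Y$. At this point, the sets of the first kind contribute $\ch_{Y'}(y_0)\Id$, by \eqref{eq:labels}. The sets of the second kind contribute $\ch_{R_i}(y_0)\Id$, by \eqref{eq:lines}. Taking $Y'=Y$ gives the tiling equation for $F_0$, and taking $Y'=Y\setminus R_i$ gives the one for $F_i$.
\end{proof}

\subsection{Reduction to one tile}

Greenfeld and Tao \cite{GT1} merge several translational tiling equations into one by stacking the tiles over a suitable partition of a cyclic group. We follow their idea. In our setting the partition must be invariant under multiplication by $a$, and the argument must work for projections that do not commute.

\begin{lemma}\label{lem:partition}
Let $N_1$ be a product of $96$ distinct odd primes. There is an explicit partition of $\Z_{N_1}$ into sets $C_0,\dots,C_3$, each invariant under multiplication by units, such that
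\[
(C_i+h)\cap C_{i'}\ne\emptyset\qquad\text{for all $i,i'$ and all }h\ne0.
\]
\end{lemma}

\begin{proof}
Choose a sequence $\sigma(0),\dots,\sigma(96)$ in $\{0,1,2,3\}$ whose first $32$ terms list the $16$ ordered pairs one after another. Let $\zeta(x)$ be the number of prime factors of $N_1$ that divide $x$, and put $C_i=\{x:\sigma(\zeta(x))=i\}$. These sets are invariant under units. Given $i$ and $i'$, take $u\le30$ with $\sigma(u)=i$ and $\sigma(u+1)=i'$. It suffices to find $x$ with $\zeta(x)=u$ and $\zeta(x+h)=u+1$.

We choose $x$ modulo each prime separately. A prime that does not divide $h$ can be made to divide only $x$, only $x+h$, or neither. A prime that divides $h$ can be made to divide both or neither. If at least $64$ of the primes do not divide $h$, use $u$ of them for $x$ and $u+1$ others for $x+h$. Otherwise more than $32$ of the primes divide $h$. Use $u$ of these for both numbers, and use one prime that does not divide $h$ for $x+h$. In either case, let the remaining primes divide neither number.
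\end{proof}

Choose the $96$ primes in $\PP\setminus\{k,p_1,p_2,p_3\}$. Put $N=k\rho rN_1$ and
\[
F_*=\bigcup_{i=0}^3F_i\times C_i\ \subset\ G_0\times\Z_{N_1}\cong\Z_N .
\]

\begin{lemma}\label{lem:stack}
The group $\Z_N$ has a quantum tiling by the sets $a^jF_*+s$ if and only if a common tiling exists.
\end{lemma}

\begin{proof}
Since $aC_i=C_i$, the sets $a^jF_*+s$ are exactly the sets
\[
\bigcup_{i=0}^3g(F_i)\times(C_i+h),\qquad (g,h)\in\Aff\times\Z_{N_1}.
\]
If $(q_g)$ is a common tiling, then we get a quantum tiling by these sets on putting $q_{g,0}=q_g$ and $q_{g,h}=0$ for $h\ne0$.

Conversely, let $(q_{g,h})$ be a quantum tiling by these sets. Fix $x\in G_0$ and put
\[
Q_{i,h}=\sum_{g:\ x\in g(F_i)}q_{g,h}.
\]
For $y\in\Z_{N_1}$, let $\iota(y)$ be the index with $y\in C_{\iota(y)}$. The tiling equation at $(x,y)$ is
\begin{equation}\label{eq:stack}
\sum_{h\in\Z_{N_1}}Q_{\iota(y-h),h}=\Id .
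\end{equation}
Let $h\ne h'$, and let $i,i'$ be arbitrary. By Lemma~\ref{lem:partition}, the operators $Q_{i,h}$ and $Q_{i',h'}$ occur together in one of the equations \eqref{eq:stack}. So they are mutually orthogonal projections.

Now choose $y$ with $\iota(y-h)=i'$ and multiply \eqref{eq:stack} by $Q_{i,h}$. This gives $Q_{i,h}Q_{i',h}=Q_{i,h}$, that is, $Q_{i,h}\le Q_{i',h}$. By symmetry, $Q_{i,h}$ does not depend on $i$. Hence \eqref{eq:stack} yields $\sum_hQ_{i,h}=\Id$ for each $i$. Since $x$ was arbitrary, the operators $q_g=\sum_hq_{g,h}$ satisfy the tiling equations for all four sets $F_i$. They are projections by Remark~\ref{rem:basic}.
\end{proof}

It remains to put the reductions together.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a hypergraph, compute $N$ and $F_*\subset\Z_N$ as above. All prime factors of $N$ lie in $\PP$, so $N$ is coprime to $\det A$. By Lemmas~\ref{lem:graph}, \ref{lem:four}, and~\ref{lem:stack}, the hypergraph has a quantum representation if and only if $\Z_N$ has a quantum tiling by the sets $a^jF_*+s$.

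For $p\in\PP$, the matrix $A$ has a left eigenvector with eigenvalue $a_p$ whose entries are $p$-adic integers, not all divisible by $p$. By the Chinese remainder theorem, there is a surjective homomorphism $\pi:\Z_N^n\to\Z_N$ with $\pi(Ax)=a\pi(x)$. One can be found by a finite search. Put $F=\pi^{-1}(F_*)$. Then
\[
A^jF+s=\pi^{-1}\big(a^jF_*+\pi(s)\big)\qquad\text{for all }j\in\Z,\ s\in\Z_N^n.
\]
So $F$ is a quantum tile for $A$ if and only if the hypergraph has a quantum representation. By Theorem~\ref{thm:main}, this holds if and only if $(A,F+N\Z^n)$ admits an orthonormal wavelet. An algorithm that decides the last property would therefore contradict Theorem~\ref{thm:fritz}.
\end{proof}

\begin{remark}
Every reduction in this section preserves the existence of a finite-dimensional solution, in both directions. Some hypergraphs have quantum representations only in infinite dimension \cite[Section~3]{Fr}. So Theorem~\ref{thm:main} would be false if Definition~\ref{def:qt} were restricted to matrices.
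\end{remark}

\begin{remark}
If ZFC is sound, then there is a periodic set $\Lambda\subset\Z$ for which the existence of a dyadic orthonormal wavelet can be neither proved nor refuted in ZFC. Otherwise, a search through all proofs would give the algorithm excluded by Theorem~\ref{thm:undec}.
\end{remark}

Our results leave two questions open. Both directions of Theorem~\ref{thm:main} use the invertibility of $A$ modulo $N$, and we have no criterion for other periods. Also, the wavelets \eqref{eq:psi} come with no decay estimate, and we do not know which periodic sets admit well-localized wavelets.

\end{document}
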